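\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\operatorname T}}
\newcommand{\M}{{\operatorname M}}
\newcommand{\vN}{{\mathcal N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title[An area law for lattice Gabor systems]{An area law for the linear independence of lattice Gabor systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantitative form of Linnell's theorem for every lattice in
$\R^d\times\R^d$ and every nonzero window in $L^2(\R^d)$. The lower Riesz
bound of the time-frequency shifts indexed by a box is at least
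$\exp(-CN_1N_2)$, where $N_1$ and $N_2$ are the two longest sides. This
exponent is optimal. It yields the bound $\exp(-CR^2)$ for a ball of radius
$R$ in every dimension, and the Tur\'an--Nazarov bound $\exp(-CN)$ for $N$
lattice points of bounded doubling, whatever their diameter. We also prove a
version of Mahler's inequality on noncommutative tori.
\end{abstract}

\maketitle

\section{Introduction}

For a point $z=(x,y)$ of the phase space $\R^d\times\R^d$, write
\[\pi(z)f(t):=\M_y\T_xf(t)=e^{2\pi i y\cdot t}f(t-x).\]
A window $f\in L^2(\R^d)$ and a set $A\subset\R^{2d}$ determine the
\emph{Gabor system} $\mathcal G(f,A)=\{\pi(z)f \mid z\in A\}$. For finite
nonempty $A$, its distance from linear dependence is measured by the
\emph{lower Riesz bound}
\[\rho(f,A):=\min\Big\{\Big\|\sum_{z\in A}c_z\pi(z)f\Big\|_2
\ \Big|\ \sum_{z\in A}|c_z|^2=1\Big\}.\]

Heil, Ramanathan, and Topiwala conjectured in \cite{hrt} that $\rho(f,A)>0$
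whenever $f\neq0$. This ``HRT Conjecture'' was recently disproved by
Faulhuber, Petersen, van Velthoven, and Voigtlaender (\cite{fpvv}), and four
points are now known to suffice for a counterexample (\cite{oussa},
\cite{dai}). A weaker statement survives for arbitrary configurations: $N$
shifts span at least $\sqrt N$ dimensions (\cite{gor}). The principal result
that gives full independence for all windows concerns \emph{lattices}, that is,
discrete subgroups of finite covolume.

\begin{theorem}[Linnell (\cite{linnell})]\label{linnellthm}
If $A$ is a finite subset of a lattice $\Lambda\leq\R^{2d}$ and
$0\neq f\in L^2(\R^d)$, then $\rho(f,A)>0$.
\end{theorem}

Other proofs were given by Bownik and Speegle for $d=1$ (\cite{bs}), by Demeter
and Gautam for product lattices (\cite{dg}), and later in \cite{abp} and
\cite{ev}. None of these papers estimates $\rho(f,A)$ from below. Explicit
lower bounds for special classes of windows appear in \cite{cl}. In the other
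direction, Gr\"ochenig showed that the lower Riesz bounds of the finite
sections of a well-localized Gabor frame tend to zero very quickly, and he
asked whether his rates are best possible (\cite{groch}).

In this paper we determine how quickly these bounds can decay on a lattice,
with no hypothesis on the window. Here is the simplest form of the answer.

\begin{theorem}\label{mainthm}
Let $\Lambda\leq\R^{2d}$ be any lattice, and let $0\neq f\in L^2(\R^d)$.
\begin{enumerate}
\item There is $C=C(\Lambda,f)$ such that $\rho(f,A)\geq e^{-CR^2}$ for every
$A\subset\Lambda$ contained in a ball of radius $R\geq1$.
\item For each $K$ there is $C=C(\Lambda,f,K)$ such that
$\rho(f,A)\geq e^{-C|A|}$ for every finite $A\subset\Lambda$ with
$|A+A|\leq K|A|$.
\end{enumerate}
\end{theorem}

The exponent in (1) does not depend on the dimension, although the ball
contains about $R^{2d}$ lattice points. The bound in (2) does not depend on the
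diameter of $A$. For $d=1$ it applies, with a single constant, to the set of
lattice points of any convex region, since Pick's theorem bounds the doubling
of such a set. Its commutative model is Nazarov's form of Tur\'an's lemma
(\cite{nazarov}), which gives $e^{-C|A|}$ for all subsets of a cyclic group of
modulations.

Both estimates are instances of one law. A \emph{progression} of rank $r$ in an
abelian group is a set
\begin{equation}\label{prog}
P=\{n_1\gamma_1+\dots+n_r\gamma_r \mid n_j\in\Z,\ |n_j|\leq N_j\},
\end{equation}
where $N_1\geq\dots\geq N_r\geq1$ are integers. It is \emph{$t$-proper} if the
sums $\sum n_j\gamma_j$ with $|n_j|\leq tN_j$ are distinct. This holds for
every $t$ when the $\gamma_j$ are independent. We set
\[\area(P):=N_1N_2,\]
with the convention that $N_2=1$ if $r=1$.

\begin{theorem}[Area law]\label{areathm}
Given $\Lambda$, $f\neq0$, and $r$, there are constants $t$ and $C$ such that
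every $t$-proper progression $P\subset\Lambda$ of rank at most $r$ satisfies
\[\rho(f,P)\geq e^{-C\area(P)}.\]
\end{theorem}

For a box of commuting shifts, the correct exponent is the longest side $N_1$.
A single noncommuting pair is enough to turn this length into an area.

\begin{theorem}\label{sharpthm}
Suppose that $\gamma_1,\gamma_2\in\Lambda$ and that $\pi(\gamma_1)$ and
$\pi(\gamma_2)$ do not commute. Then there are $c,C'>0$ and nonzero windows
$f_\nu$, $\nu\geq1$, with $\|f_\nu\|_2\leq1$, such that
\[\rho(f_\nu,P)\leq C'e^{-c\area(P)}\]
for every progression $P$ with generators $\gamma_1,\gamma_2$ and
$N_1/N_2=\nu$. Theorem \ref{areathm} holds for all the $f_\nu$ with the same
constants.
\end{theorem}

In particular, the exponent $R^2$ in Theorem \ref{mainthm} is optimal for every
lattice whose shifts do not all commute.

The coefficient of $R^2$ is controlled by the von Neumann dimension
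$\kappa(f)\in(0,1]$ of the closed span of $\mathcal G(f,\Lambda)$, which is
defined in Section \ref{reductions}. Put
\[\omega(f):=\limsup_{R\to\infty}\frac1{R^2}
\log\frac1{\rho(f,\Lambda\cap B_R(0))},\qquad
S(a):=\Big(\sum_{\lambda\in\Lambda}e^{-2a|\lambda|^2}\Big)^{-1}.\]
The function $S$ increases from $0$ to $1$ on $(0,\infty)$.

\begin{theorem}\label{kappathm}
Whenever $S(a)>1-\kappa(f)$, we have
\[\omega(f)\leq\frac{aS(a)}{S(a)-1+\kappa(f)}.\]
In particular, $\omega(f)=0$ if $\kappa(f)=1$.
\end{theorem}

Finally, the area law has a form that mentions no window. Let
$\Delta(H)=\exp\tau(\log|H|)$ be the Fuglede--Kadison determinant on a
noncommutative torus with its canonical trace $\tau$. In the commutative case
this is the Mahler measure, and Mahler's inequality (\cite{mahler}) compares it
with the coefficients, at a loss exponential in the degree.

\begin{theorem}\label{mahlerthm}
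Let $H=\sum c_nu_n$ be a polynomial on an $r$-dimensional noncommutative torus,
supported in $\{|n_j|\leq N_j\}$ with $N_1\geq\dots\geq N_r\geq1$. Then
\[\Delta(H)\geq e^{-Cr^2N_1N_2}\sum_n|c_n|.\]
The constant $C$ is absolute; in particular, it does not depend on the
commutation relations.
\end{theorem}

\smallskip
The proof starts from the viewpoint of \cite{dg}. There, as in the argument of
Delyon and Souillard for random Schr\"odinger operators (\cite{ds}), a solution
of $Hu=0$ in a large box is recovered from its boundary values by dividing
repeatedly by an extreme coefficient of $H$. Quantitative versions of this idea
underlie the log-H\"older estimates of Craig and Simon (\cite{cs}) and of
Bourgain and Klein (\cite{bk}). For a discrete Schr\"odinger operator the
extreme coefficients equal $1$. For us they may be arbitrarily small, and so
the recursion gives no uniform bound.

We replace the recursion by an exponential tilt $c_n\mapsto c_ne^{w\cdot n}$
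that makes $H$ \emph{invertible}, and we show that the tilt need not cost more
than the area. To find $w$ we combine two classical devices. One is the
maximal-term method of Wiman and Valiron, applied with a Gaussian of suitable
eccentricity. The other is the passage to a zero-free circle, used by Sorets
and Spencer (\cite{ss}) in their extension of Herman's subharmonicity argument
(\cite{herman}). The examples in Theorem \ref{sharpthm} are versions of
Perelomov's relations among coherent states (\cite{perelomov}).

Two limitations should be stated. Our results concern lattices and their small
perturbations (Remark \ref{stability}), and do not decide which other
configurations satisfy the HRT Conjecture. Also, we have not been able to remove
the doubling hypothesis from Theorem \ref{mainthm}(2).

Throughout, $X\lesssim Y$ means $X\leq CY$ for a constant $C$, and subscripts
indicate what $C$ may depend on. We write $\chi_F$ for the orthogonal
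projection onto the sequences supported in $F$, and $\tr$ for the usual trace.

\section{Tracial reductions}\label{reductions}

This section collects the standard facts that remove the window from the
problem. Let $\Gamma$ be a free abelian group of finite rank, and let $\sigma$
be a unimodular bicharacter on $\Gamma\times\Gamma$. The unitaries
\[u_\gamma\delta_\mu:=\sigma(\gamma,\mu)\,\delta_{\gamma+\mu}\]
of $\ell^2\Gamma$ satisfy
$u_\gamma u_{\gamma'}=\sigma(\gamma,\gamma')u_{\gamma+\gamma'}$. They generate a
von Neumann algebra $\vN$, a \emph{noncommutative torus}. It has a faithful
normal trace
\[\tau(X)=\langle X\delta_\mu,\delta_\mu\rangle,\]
whose value does not depend on $\mu\in\Gamma$. Each character $\xi$ of $\Gamma$
defines a trace-preserving automorphism
$\alpha_\xi(u_\gamma)=\xi(\gamma)u_\gamma$. For $H\in\vN$ we measure the small
singular values of $H$ by
\[\mathrm n_H(\varepsilon):=\tau\big(\mathbf 1_{[0,\varepsilon]}(|H|)\big).\]

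Now take $\Gamma=\Lambda$ and
$\sigma((x,y),(x',y'))=e^{-2\pi ix\cdot y'}$, so that the $\pi(\lambda)$ multiply
like the $u_\lambda$. Let $D$ be a fundamental domain for $\Lambda$, and fix a
unit vector $g\in L^2(\R^d)$. By Moyal's identity
\begin{equation}\label{moyal}
\int_{\R^{2d}}|\langle h,\pi(z)h'\rangle|^2\,\mathrm dz=\|h\|_2^2\|h'\|_2^2,
\end{equation}
the formula $Wh(z,\mu)=\langle h,\pi(\mu)\pi(z)g\rangle$ defines an isometry
$W:L^2(\R^d)\to L^2(D)\otimes\ell^2\Lambda$. It satisfies
$W\pi(\lambda)=(1\otimes u_\lambda)W$. Hence $u_\lambda\mapsto\pi(\lambda)$
extends to a normal representation of $\vN$, which we also denote by $\pi$.

It follows that each $f\in L^2(\R^d)$ has a positive density
$G_f\in L^1(\vN,\tau)$, determined by
\[\langle\pi(X)f,f\rangle=\tau(XG_f),\qquad X\in\vN.\]
Note that $G_{\pi(Y)f}=YG_fY^*$ for $Y\in\vN$. We define
\[\kappa(f):=\tau\big(\mathbf 1_{(0,\infty)}(G_f)\big).\]
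For $\eta,\delta>0$, call $f$ \emph{$(\eta,\delta)$-nondegenerate} if
$\tau(\mathbf 1_{[\eta^2,\infty)}(G_f))\geq\delta$. If $f\neq0$, then
$\kappa(f)>0$, and for each $0<\delta<\kappa(f)$ this condition holds with some
$\eta$.

\begin{lemma}\label{windowlemma}
If $f$ is $(\eta,\delta)$-nondegenerate, then for all $H\in\vN$ and
$\varepsilon>0$,
\[\|\pi(H)f\|_2^2\geq\eta^2\varepsilon^2\big(\delta-\mathrm n_H(\varepsilon)\big).\]
\end{lemma}

\begin{proof}
Let $p=\mathbf 1_{[\eta^2,\infty)}(G_f)$ and
$e=\mathbf 1_{[0,\varepsilon]}(|H|)$. Since $G_f\geq\eta^2p$ and
$H^*H\geq\varepsilon^2(1-e)$, we have
\[\tau(H^*HG_f)\geq\eta^2\varepsilon^2\tau((1-e)p)
\geq\eta^2\varepsilon^2(\tau(p)-\tau(e)).\qedhere\]
\end{proof}

For the examples we will need one half of Rieffel's dimension formula
(\cite{rieffel}).

\begin{lemma}\label{densitylemma}
For every $f$, the number $\kappa(f)$ is at most the covolume $|D|$ of
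$\Lambda$.
\end{lemma}

\begin{proof}
With $p$ as above, the window $h'=\pi(G_f^{-1/2}p)f$ has density $p$. Therefore
$\|h'\|_2^2=\tau(p)$ and $\|\sum c_\lambda\pi(\lambda)h'\|_2\leq\|c\|_2$. By
duality, $\sum_\lambda|\langle h,\pi(z+\lambda)h'\rangle|^2\leq\|h\|_2^2$ for
all $h$ and $z$. Integrating over $z\in D$ and using (\ref{moyal}) gives
$\tau(p)\leq|D|$. Now let $\eta\to0$.
\end{proof}

\section{Proof of the main theorem}\label{proofsection}

We will obtain Theorems \ref{mainthm} and \ref{areathm} from the following
estimate, which is uniform in the group and the bicharacter.

\begin{theorem}\label{generalthm}
There is an absolute constant $C$ with the following property. Let $t\geq2$ be
an integer, and let $P\subset\Gamma$ be a $t$-proper progression of rank $r$.
If $H=\sum_{\gamma\in P}c_\gamma u_\gamma$ and $\|c\|_1=1$, then
\[\mathrm n_H\big(e^{-Cr^2t\area(P)}\big)\leq\frac{r+1}t.\]
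\end{theorem}

For a polynomial $H=\sum c_nu_n$ over $\Z^r$ and a vector $w\in\R^r$, define
the \emph{tilt}
\[H_w:=\sum_nc_ne^{w\cdot n}u_n.\]
Write $F_k=\{n\in\Z^r\mid|n_j|\leq kN_j\text{ for all }j\}$. The area enters
through the next lemma, whose proof is postponed to Section \ref{tiltsection}.

\begin{lemma}\label{tiltlemma}
There is an absolute constant $C_1\geq1$ such that the following holds with
$E=C_1r^2N_1N_2$. For every bicharacter on $\Z^r$ and every
$H=\sum_{n\in F_1}c_nu_n$ with $\|c\|_1=1$, there is $w\in\R^r$ for which $H_w$
is invertible and
\[\sum_j|w_j|N_j\leq E,\qquad\|H_w^{-1}\|\leq e^E.\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{generalthm}]
Write $P$ as in (\ref{prog}), and let $\varphi(n)=\sum n_j\gamma_j$. Pull
$\sigma$ back to $\Z^r$ by $\varphi$, and form the operator
\[\widetilde H=\sum_{n\in F_1}c_{\varphi(n)}u_n\]
on $\ell^2\Z^r$. Let $w$ be given by Lemma \ref{tiltlemma} for $\widetilde H$.

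The values of $\widetilde Hv$ on $F_{t-1}$ depend only on the values of $v$ on
$F_t$. They are therefore given by a finite matrix
$L:\ell^2F_t\to\ell^2F_{t-1}$. Let $L_w$ be the corresponding matrix for
$\widetilde H_w$. For $v\in\ell^2F_{t-1}$, the sequence $\widetilde H_w^*v$ is
supported in $F_t$, so
\[\|L_w^*v\|=\|\widetilde H_w^*v\|\geq e^{-E}\|v\|.\]
On the other hand, $L_w=e^{w\cdot n}Le^{-w\cdot n}$, where the exponentials act
by multiplication, and $|w\cdot n|\leq tE$ on $F_t$. Thus
\[\|L^*v\|\geq\beta\|v\|,\qquad\beta:=e^{-(2t+1)E}.\]
Let $q$ be the projection of $\ell^2F_t$ onto $(\ker L)^\perp$. We have shown
that $q$ has rank $|F_{t-1}|$ and that
\begin{equation}\label{lower}
\|Lv\|\geq\beta\|qv\|,\qquad v\in\ell^2F_t.
\end{equation}

We now return to $\Gamma$. Since $P$ is $t$-proper, we may use $\varphi$ to
identify $F_t$ with a subset of $\Gamma$. Under this identification,
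$\chi_{F_{t-1}}H=L\chi_{F_t}$. If $e=\mathbf 1_{[0,\varepsilon]}(|H|)$, then
(\ref{lower}) gives
\[\beta\|qe\|\leq\|L\chi_{F_t}e\|\leq\|He\|\leq\varepsilon.\]
Every diagonal entry of $e$ equals $\tau(e)$, and hence
\begin{align*}
|F_t|\,\tau(e)=\tr(\chi_{F_t}e)&=\tr\big((\chi_{F_t}-q)e\big)+\tr(qeq)\\
&\leq|F_t|-|F_{t-1}|+|F_t|\,(\varepsilon/\beta)^2.
\end{align*}
Since $|F_{t-1}|/|F_t|\geq(1-1/t)^r\geq1-r/t$, we conclude that
\[\mathrm n_H(\varepsilon)\leq\frac rt+\Big(\frac\varepsilon\beta\Big)^2.\]
For $\varepsilon=e^{-4tE}$ the last term is at most $e^{-2t}\leq1/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{areathm}]
Suppose $f$ is $(\eta,\delta)$-nondegenerate, and take
$t=\lceil2(r+1)/\delta\rceil$. Theorem \ref{generalthm} bounds the relevant
value of $\mathrm n_H$ by $\delta/2$. Lemma \ref{windowlemma} then gives
\begin{equation}\label{explicit}
\Big\|\sum_{\lambda\in P}c_\lambda\pi(\lambda)f\Big\|_2\geq
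\eta\exp\Big(-\frac{Cr^3\area(P)}\delta\Big)\|c\|_1
\end{equation}
with $C$ absolute; the factor $\sqrt{\delta/2}$ has been absorbed into the
exponential. Since $\|c\|_1\geq\|c\|_2$ and $\area(P)\geq1$, the theorem
follows. Its constants depend only on $\eta$, $\delta$, and $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The quantity $\rho(f,A)$ is invariant under translations of $A$, and it does not
increase when $A$ is enlarged. For (1), fix a basis of $\Lambda$. A translate
of $A$ lies in a progression with these generators and with all
$N_j\lesssim_\Lambda R$. This progression is $t$-proper for every $t$, so
Theorem \ref{areathm} applies.

For (2), we use Freiman's theorem in torsion-free groups (\cite[Chapter
5]{tvbook}), combined with the embedding of a progression in a $t$-proper one
(\cite{tvjohn}; see also \cite{bilu}). Together these say the following. For
each $K$ there is $r(K)$ such that, for every $t$, any finite set $A$ with
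$|A|\geq2$ and $|A+A|\leq K|A|$ has a translate inside a $t$-proper progression
$P$ of rank at most $r(K)$ and cardinality $|P|\lesssim_{K,t}|A|$. Take the
value of $t$ that Theorem \ref{areathm} assigns to $r(K)$. As
$\area(P)\leq|P|$, the result follows.
\end{proof}

\section{Proofs of auxiliary results}

We first prove Lemma \ref{tiltlemma}. The same tilts then yield Theorems
\ref{kappathm} and \ref{mahlerthm}. The examples of Theorem \ref{sharpthm} come
last.

\subsection{An invertible tilt}\label{tiltsection}
The first step is to tilt an arbitrary polynomial until its coefficients lie
under a prescribed Gaussian and touch it at the top.

\begin{lemma}\label{gausslemma}
Let $Q$ be a positive definite quadratic form on $\R^r$, and let
$H=\sum c_nu_n$ be a nonzero polynomial. Choose $m$ to maximize
$|c_n|e^{Q(n)}$. Then
\[H_{\nabla Q(m)}=\zeta Xu_m,\qquad X=\sum_nb_nu_n,\]
where $b_0=1$, $|b_n|\leq e^{-Q(n)}$ for all $n$, and $\zeta$ is a scalar with
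$|\zeta|\geq e^{Q(m)}\|c\|_\infty$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{polar}
\nabla Q(m)\cdot n=Q(n)+Q(m)-Q(n-m).
\end{equation}
Hence $|c_n|e^{\nabla Q(m)\cdot n}\leq|c_m|e^{2Q(m)}e^{-Q(n-m)}$. Take
$\zeta=c_me^{2Q(m)}$, and observe that $|c_m|e^{Q(m)}\geq\|c\|_\infty$.
\end{proof}

If $Q$ is a large multiple of $|n|^2$, then $X$ is invertible by a Neumann
series, but the tilt costs $N_1^2$. To bring the cost down to $N_1N_2$, we let
the Gaussian be wide in the first variable. No single term dominates any
longer. However, the terms on the first axis commute with each other, and so
they can be treated by complex analysis. We will use the estimate
\begin{equation}\label{gausssum}
\sum_{k\in\Z}e^{-k^2/\nu+xk}\leq e^{\nu x^2/4}\big(1+\sqrt{\pi\nu}\big)
\leq e^{(2+x^2/4)\nu},\qquad\nu\geq1,\ x\in\R.
\end{equation}

\begin{lemma}\label{circlelemma}
There is an absolute constant $C_0>0$ with the following property. Let
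$\nu\geq1$, and let $h(z)=\sum_ka_kz^k$ be a Laurent polynomial with $a_0=1$ and
$|a_k|\leq e^{-k^2/\nu}$. Then for some $x\in[0,1]$ we have
$|h(z)|\geq e^{-C_0\nu}$ on the whole circle $|z|=e^x$.
\end{lemma}

\begin{proof}
We use the following case of Cartan's minimum modulus theorem (\cite[Chapter I,
Theorem 11]{levin}). If $\psi$ is entire and $\psi(0)=1$, then
\[\log|\psi(z)|\geq-C\log\max_{|z'|\leq22}|\psi(z')|\]
for all $|z|\leq4$ outside a family of discs whose radii sum to at most $1/4$.
Here $C$ is absolute.

The mean of $h$ over the unit circle is $1$, so $|h(z_0)|\geq1$ for some $z_0$
with $|z_0|=1$. Put $\psi(z)=h(z_0e^z)/h(z_0)$. By (\ref{gausssum}),
$\log|\psi|\leq123\nu$ on $|z|\leq22$. The exceptional discs project onto a
subset of the real axis of measure at most $1/2$. Thus for some $x\in[0,1]$
they all miss the segment $x+i[-\pi,\pi]$, which lies in $|z|\leq4$. The map
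$z\mapsto z_0e^z$ takes this segment onto the circle of radius $e^x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tiltlemma}]
Write $n=(n_1,n')\in\Z\times\Z^{r-1}$, and set
\[\nu=\frac{N_1}{N_2},\qquad M=C_0+4+r,\qquad
Q(n)=\frac{n_1^2}\nu+M\nu|n'|^2.\]
Let $m\in F_1$, $\zeta$, and $X$ be as in Lemma \ref{gausslemma}. The choice of
$\nu$ balances the two parts of $Q$:
\begin{equation}\label{cost}
\sum_j|\partial_jQ(m)|N_j\leq\frac{2N_1^2}\nu+2M\nu(r-1)N_2^2\leq2rMN_1N_2.
\end{equation}

Let $e_1$ be the first basis vector and let $U=u_{e_1}$. Each $u_{ke_1}$ is a
unimodular multiple of $U^k$. Hence $X=h(U)+Y$, where $h$ satisfies the
hypotheses of Lemma \ref{circlelemma} and $Y$ consists of the terms with
$n'\neq0$. With $x$ given by that lemma, we have
\[X_{xe_1}=h(e^xU)+Y_{xe_1},\qquad\|h(e^xU)^{-1}\|\leq e^{C_0\nu}.\]
Using (\ref{gausssum}) and $\sum_{k\in\Z}e^{-k^2}<2$, we find
\[\|Y_{xe_1}\|\leq e^{3\nu}\sum_{n'\neq0}e^{-M\nu|n'|^2}
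\leq2^{r-1}e^{(4-M)\nu}\leq\tfrac12e^{-C_0\nu}.\]
Therefore $X_{xe_1}$ is invertible, and its inverse has norm at most
$2e^{C_0\nu}$.

Finally, put $w=\nabla Q(m)+xe_1$, so that
$H_w=\zeta e^{xm_1}X_{xe_1}u_m$. Since
$|\zeta|\geq\|c\|_\infty\geq(3N_1)^{-r}$ and $\nu\leq N_1$, we obtain
\[\log\|H_w^{-1}\|\leq r\log(3N_1)+N_1+C_0N_1+\log2\lesssim rN_1.\]
By (\ref{cost}), we also have $\sum|w_j|N_j\lesssim r^2N_1N_2$.
\end{proof}

This completes the proofs of Theorems \ref{mainthm} and \ref{areathm}.

\subsection{Determinants and the dimension of the span}
For $X\in\vN$, set
\[\Phi(X):=\tau\big(\log(1+X^*X)\big).\]
This quantity is unchanged when $X$ is multiplied by a unitary of $\vN$. The
next lemma is a form of Herman's argument (\cite{herman}); compare also
Arveson's Jensen inequality (\cite{arveson}).

\begin{lemma}\label{convexlemma}
Let $H=\sum c_nu_n$ be a polynomial, and suppose $w\cdot n\leq b$ whenever
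$c_n\neq0$. Then $\Phi(e^{-b}H_w/\varepsilon)\leq\Phi(H/\varepsilon)$ for every
$\varepsilon>0$.
\end{lemma}

\begin{proof}
For $z\in\C$, let $X(z)=\varepsilon^{-1}\sum c_ne^{z(w\cdot n-b)}u_n$. Then
$\partial_z\Phi(X)=\tau((1+X^*X)^{-1}X^*X')$. Differentiating again, and using
$1-X(1+X^*X)^{-1}X^*=(1+XX^*)^{-1}$, we get
\[\partial_{\bar z}\partial_z\Phi(X)
=\tau\big((1+X^*X)^{-1}(X')^*(1+XX^*)^{-1}X'\big)\geq0.\]
Changing $\operatorname{Im}z$ amounts to applying an automorphism $\alpha_\xi$
and multiplying by a unimodular scalar. Thus the subharmonic function
$\Phi(X(z))$ depends only on $\operatorname{Re}z$, and so it is convex on $\R$.
It is bounded on $[0,\infty)$, where $\|X(z)\|\leq\|c\|_1/\varepsilon$. It is
therefore nonincreasing there. Compare $z=0$ with $z=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mahlerthm}]
Normalize $\|c\|_1=1$, and take $w$ and $E$ from Lemma \ref{tiltlemma}. We have
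$\log\Delta(H)=\lim_{\varepsilon\to0}(\frac12\Phi(H/\varepsilon)+\log\varepsilon)$.
Lemma \ref{convexlemma} therefore gives
\[\Delta(H)\geq e^{-E}\Delta(H_w)\geq e^{-E}\|H_w^{-1}\|^{-1}\geq e^{-2E}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{kappathm}]
We may assume $\omega(f)>0$. Fix $0<\omega<\omega(f)$, and put
$\varepsilon=e^{-\omega R^2}$. Along a sequence $R\to\infty$ there are
polynomials $H=\sum_{|\lambda|\leq R}c_\lambda u_\lambda$ with $\|c\|_2=1$ and
$\|\pi(H)f\|_2=o(\varepsilon)$. We estimate $\Phi(H/\varepsilon)$ in two ways.

Lemma \ref{windowlemma} applies for every $\delta<\kappa(f)$, and so
$\mathrm n_H(\varepsilon)\geq\kappa(f)-o(1)$. Since
$\|H\|\lesssim_\Lambda R^d$, it follows that
\begin{equation}\label{phiupper}
\Phi(H/\varepsilon)\leq\big(2\omega(1-\kappa(f))+o(1)\big)R^2.
\end{equation}

Next apply Lemma \ref{gausslemma} on $\Lambda\cong\Z^{2d}$ with
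$Q(\lambda)=a|\lambda|^2$. By (\ref{polar}), we may take $w=\nabla Q(m)$ and
$b=aR^2+Q(m)$ in Lemma \ref{convexlemma}. This gives
\[\Phi(H/\varepsilon)\geq\Phi\big(e^{(\omega-a)R^2}\|c\|_\infty X\big).\]
Here $\tau(X)=1$, $\tau(X^*X)\leq1/S(a)$, and
$\|c\|_\infty\gtrsim_\Lambda R^{-d}$. For $0<\beta<1$, the Cauchy--Schwarz
inequality yields
\[1\leq\tau(|X|)\leq\beta+S(a)^{-1/2}\big(1-\mathrm n_X(\beta)\big)^{1/2}.\]
Thus $|X|$ exceeds $\beta$ on a spectral projection of trace at least
$(1-\beta)^2S(a)$, and
\begin{equation}\label{philower}
\Phi(H/\varepsilon)\geq\big(2(1-\beta)^2S(a)(\omega-a)-o(1)\big)R^2.
\end{equation}

Compare (\ref{phiupper}) with (\ref{philower}), and let $\beta\to0$. We obtain
$S(a)(\omega-a)\leq\omega(1-\kappa(f))$. Letting $\omega\to\omega(f)$ proves the
inequality. If $\kappa(f)=1$, it reads $\omega(f)\leq a$ for all $a>0$.
\end{proof}

\subsection{Optimality of the area}
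The commutation relation between two shifts remembers their symplectic product
only modulo $1$. This lets us import a relation from an overcomplete Gaussian
system on the line.

\begin{proof}[Proof of Theorem \ref{sharpthm}]
Let $U=u_{\gamma_1}$ and $V=u_{\gamma_2}$. Then $UV=e^{2\pi is}VU$ for some
$s\in(0,1)$. In particular, $\gamma_1$ and $\gamma_2$ are independent. The
operators $\M_{\sqrt{s/\nu}}$ and $\T_{\sqrt{s\nu}}$ on $L^2(\R)$ obey the same
relation, and they correspond to a lattice $\Lambda_0\leq\R^2$ of covolume $s$.
We identify the noncommutative torus of $\Lambda_0$, together with its trace,
with the subalgebra of $\vN$ generated by $U$ and $V$.

Let $\Theta$ be the density of $g(t)=2^{1/4}e^{-\pi t^2}$ with respect to
$\Lambda_0$. Since $|\langle\M_y\T_xg,g\rangle|=e^{-\pi(x^2+y^2)/2}$, we have
\begin{equation}\label{theta}
\Theta=\sum_{n\in\Z^2}\theta_nU^{n_1}V^{n_2},\qquad
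|\theta_n|=\exp\Big(-\frac{\pi s}2\Big(\frac{n_1^2}\nu+\nu n_2^2\Big)\Big).
\end{equation}
By Lemma \ref{densitylemma}, the kernel projection $p$ of $\Theta$ has trace at
least $1-s$.

Let $f_0$ be the normalized Gaussian on $\R^d$. Its density with respect to
$\Lambda$ has summable coefficients, so $G_{f_0}\leq B$ for some
$B=B(\Lambda)$. The average of $\alpha_\xi(p)$ over all characters $\xi$ is the
scalar $\tau(p)$. Hence $\|\pi(\alpha_\xi(p))f_0\|_2^2\geq1-s$ for some $\xi$.
Replace $\Theta$ and $p$ by their images under $\alpha_\xi$, which preserves
(\ref{theta}), and set
\[f_\nu:=\pi(p)f_0.\]
Then $\|f_\nu\|_2\leq1$. Its density $pG_{f_0}p$ is at most $B$ and has trace at
least $1-s$. So $f_\nu$ is $(\eta,\delta)$-nondegenerate with $\eta^2=(1-s)/2$
and $\delta=(1-s)/2B$. By (\ref{explicit}), Theorem \ref{areathm} holds for
$f_\nu$ uniformly in $\nu$.

By construction $\pi(\Theta)f_\nu=0$, and $|\theta_0|=1$. Truncate this relation
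to the box $F_1$, where $N_1/N_2=\nu$. Outside the box we have
$n_1^2/\nu+\nu n_2^2\geq N_1N_2$. Therefore
\[\rho(f_\nu,P)\leq\sum_{n\notin F_1}|\theta_n|
\leq e^{-\pi sN_1N_2/4}\sum_{n\in\Z^2}|\theta_n|^{1/2}
\lesssim_s\sqrt\nu\,e^{-\pi sN_1N_2/4}.\]
Since $\nu\leq N_1N_2$, the right-hand side is $\lesssim_se^{-sN_1N_2/2}$.
\end{proof}

\section{Additional remarks}

\begin{remark}\label{stability}
For a fixed window, linear independence is an open condition on the
configuration (\cite{hrt}). Theorem \ref{mainthm} supplies a radius. Suppose
that $\|\pi(z)f-f\|_2\lesssim|z|^\beta$ for some $\beta>0$, as is the case for
every Schwartz function. Since $\pi(\lambda+z)$ is a unimodular multiple of
$\pi(\lambda)\pi(z)$, moving each point of $A$ by at most $\varepsilon$ changes
$\rho(f,A)$ by $O(|A|^{1/2}\varepsilon^\beta)$. Thus $\mathcal G(f,A)$ remains
independent under arbitrary displacements of size $e^{-CR^2}$ in case (1), and
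of size $e^{-C|A|}$ in case (2), for a larger $C$.
\end{remark}

\begin{remark}
Near the critical density, Theorem \ref{kappathm} is accurate up to a factor of
$4$. Let $g$ be the Gaussian, and let $\Lambda=\sqrt v\,\Z^2$ with $v<1$. By
\cite{perelomov}, the system $\mathcal G(g,\Lambda)$ is complete and satisfies a
relation whose coefficients have modulus $e^{-\pi(1-v)|\lambda|^2/2v}$.
Completeness gives $\kappa(g)=v$ by \cite{rieffel}. Since $S(a)\sim2av/\pi$ as
$a\to0$, the choice $S(a)=2(1-v)$ shows that
\[\frac{\pi(1-v)}{2v}\leq\omega(g)\leq(2\pi+o(1))(1-v)\qquad\text{as }v\to1.\]
\end{remark}

\begin{remark}
For product lattices, Demeter and Gautam allow the modulations to be replaced
by almost everywhere nonvanishing periodic $L^\infty$ functions
(\cite[Theorem 3.1]{dg}). Lemma \ref{convexlemma} removes the product
hypothesis from that result. Let $\Lambda_0\leq\Lambda$ have torsion-free
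quotient, and let $H=\sum_{k=1}^N\psi_ku_{\lambda_k}$. Assume that the
$\lambda_k$ are distinct modulo $\Lambda_0$, and that the $\psi_k$ are injective
elements of the von Neumann algebra generated by $\Lambda_0$.

The proof of the lemma is unchanged for tilts $w$ that vanish on $\Lambda_0$.
Choose such a $w$ that separates the $\lambda_k$, and let it tend to infinity
along its ray. We get $\Phi(\psi_k/\varepsilon)\leq\Phi(H/\varepsilon)$ for the
extreme index $k$. Dividing by $\log\varepsilon^{-2}$ and letting
$\varepsilon\to0$ shows that the support of $|H|$ has trace $1$. Hence $\pi(H)$
is injective.
\end{remark}

\begin{remark}
It remains open whether $\rho(f,A)\geq e^{-C|A|}$ for \emph{every} finite
$A\subset\Lambda$, which would be the full analogue of Nazarov's lemma. A long
geometric progression lies in no proper progression of small area, so our
argument gives nothing close to this bound for such a set. Nazarov's proof
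handles these sets through the logarithmic derivative of a factored polynomial,
and we know of no substitute for that factorization when the shifts do not
commute.
\end{remark}

\begin{thebibliography}{DDSWY26}

\bibitem[ABP20]{abp}
J.~Antezana, J.~Bruna, and E.~Pujals.
\newblock Linear independence of time-frequency translates in $L^p$ spaces.
\newblock {\em J. Fourier Anal. Appl.}, 26, 2020.

\bibitem[Arv67]{arveson}
W.~B. Arveson.
\newblock Analyticity in operator algebras.
\newblock {\em Amer. J. Math.}, 89:578--642, 1967.

\bibitem[Bil99]{bilu}
Y.~Bilu.
\newblock Structure of sets with small sumset.
\newblock {\em Ast\'erisque}, 258:77--108, 1999.

\bibitem[BK13]{bk}
J.~Bourgain and A.~Klein.
\newblock Bounds on the density of states for Schr\"odinger operators.
\newblock {\em Invent. Math.}, 194:41--72, 2013.

\bibitem[BS10]{bs}
M.~Bownik and D.~Speegle.
\newblock Linear independence of Parseval wavelets.
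\newblock {\em Illinois J. Math.}, 54(2):771--785, 2010.

\bibitem[CL01]{cl}
O.~Christensen and A.~M. Lindner.
\newblock Lower bounds for finite wavelet and Gabor systems.
\newblock {\em Approx. Theory Appl.}, 17:18--29, 2001.

\bibitem[CS83]{cs}
W.~Craig and B.~Simon.
\newblock Log H\"older continuity of the integrated density of states for
stochastic Jacobi matrices.
\newblock {\em Comm. Math. Phys.}, 90:207--218, 1983.

\bibitem[DDSWY26]{dai}
X.~Dai, W.~Deng, Y.~Shi, T.~Wu, and Y.~Yang.
\newblock The minimum cardinality of a dependent finite Gabor system is four.
\newblock Preprint, arXiv:2608.08190, 2026.

\bibitem[DG13]{dg}
C.~Demeter and S.~Z. Gautam.
\newblock On the finite linear independence of lattice Gabor systems.
\newblock {\em Proc. Amer. Math. Soc.}, 141:1735--1747, 2013.

\bibitem[DS84]{ds}
F.~Delyon and B.~Souillard.
\newblock Remark on the continuity of the density of states of ergodic finite
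difference operators.
\newblock {\em Comm. Math. Phys.}, 94:289--291, 1984.

\bibitem[EV23]{ev}
U.~Enstad and J.~T. van Velthoven.
\newblock Linear independence of coherent systems associated to discrete
subgroups.
\newblock arXiv:2302.01202, 2023.

\bibitem[FPVV26]{fpvv}
M.~Faulhuber, P.~Petersen, J.~T. van Velthoven, and F.~Voigtlaender.
\newblock Linear dependence of time-frequency shifts of a Schwartz function.
\newblock Preprint, arXiv:2608.05044, 2026.

\bibitem[GOR26]{gor}
S.~Guan, K.~A. Okoudjou, and F.~Ren.
\newblock Linear dependence of time-frequency shifts: counting, stability, and
geometry.
\newblock Preprint, arXiv:2612.29997, 2026.

\bibitem[Gr\"o15]{groch}
K.~Gr\"ochenig.
\newblock Linear independence of time-frequency shifts?
\newblock {\em Monatsh. Math.}, 177:67--77, 2015.

\bibitem[Her83]{herman}
M.~R. Herman.
\newblock Une m\'ethode pour minorer les exposants de Lyapounov et quelques
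exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser
sur le tore de dimension 2.
\newblock {\em Comment. Math. Helv.}, 58:453--502, 1983.

\bibitem[HRT96]{hrt}
C.~Heil, J.~Ramanathan, and P.~Topiwala.
\newblock Linear independence of time-frequency translates.
\newblock {\em Proc. Amer. Math. Soc.}, 124(9):2787--2795, 1996.

\bibitem[Lev80]{levin}
B.~Ja. Levin.
\newblock {\em Distribution of zeros of entire functions}.
\newblock American Mathematical Society, revised edition, 1980.

\bibitem[Lin99]{linnell}
P.~A. Linnell.
\newblock Von Neumann algebras and linear independence of translates.
\newblock {\em Proc. Amer. Math. Soc.}, 127(11):3269--3277, 1999.

\bibitem[Mah62]{mahler}
K.~Mahler.
\newblock On some inequalities for polynomials in several variables.
\newblock {\em J. London Math. Soc.}, 37:341--344, 1962.

\bibitem[Naz93]{nazarov}
F.~L. Nazarov.
\newblock Local estimates for exponential polynomials and their applications to
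inequalities of the uncertainty principle type.
\newblock {\em Algebra i Analiz}, 5(4):3--66, 1993.

\bibitem[Ous26]{oussa}
V.~Oussa.
\newblock An intrinsically subcritical four-point counterexample.
\newblock Preprint, arXiv:2608.07604, 2026.

\bibitem[Per71]{perelomov}
A.~M. Perelomov.
\newblock On the completeness of a system of coherent states.
\newblock {\em Theoret. and Math. Phys.}, 6:156--164, 1971.

\bibitem[Rie81]{rieffel}
M.~A. Rieffel.
\newblock Von Neumann algebras associated with pairs of lattices in Lie groups.
\newblock {\em Math. Ann.}, 257:403--418, 1981.

\bibitem[SS91]{ss}
E.~Sorets and T.~Spencer.
\newblock Positive Lyapunov exponents for Schr\"odinger operators with
quasi-periodic potentials.
\newblock {\em Comm. Math. Phys.}, 142:543--566, 1991.

\bibitem[TV06]{tvbook}
T.~Tao and V.~Vu.
\newblock {\em Additive combinatorics}.
\newblock Cambridge University Press, 2006.

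\bibitem[TV08]{tvjohn}
T.~Tao and V.~Vu.
\newblock John-type theorems for generalized arithmetic progressions and
iterated sumsets.
\newblock {\em Adv. Math.}, 219:428--449, 2008.

\end{thebibliography}
\end{document}
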